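\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ob}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\begin{center}
{\large\bf Closed, Quasi-periodic and Homoclinic Chains\\ on CR Three-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Castro and Montgomery found closed, quasi-periodic and homoclinic chains for left-invariant CR structures on $S^3$. We show that this picture requires neither the symmetry nor the sphere. For a generic $C^7$ CR structure on any closed contact three-manifold, the chains of each of the three types are dense. The same holds $C^\infty$-generically among structures whose obstruction function has no zeros, an open set containing all the non-standard left-invariant ones. For those we also determine the rotation numbers of the chains exactly. The proof follows chains nearly tangent to the contact planes. They drift along a Reeb flow, whose orbits we close by perturbing the CR structure.
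\end{abstract}

\section{Introduction and Results.}

A strictly pseudoconvex CR three-manifold has one chain in each direction transverse to its contact planes \cite{ChM,Fe}. We call a chain \emph{closed} if it is periodic. We call it \emph{quasi-periodic} if it is dense in an embedded $C^1$ two-torus which is foliated by chains, the foliation being homeomorphic to an irrational linear one. We call it \emph{homoclinic} if it is not closed and tends, with its tangent line, to the same closed chain in both directions.

The left-invariant structures on $SU(2)$ form a family $J_a$, $a\ge1$, with $J_1$ standard. Castro and Montgomery \cite{CM} proved that closed and quasi-periodic chains are both dense for $a$ outside a discrete set, and that homoclinic chains appear for $a>\sqrt3$. Maeda \cite{Ma} showed that the first two types occur for every $a>1$, and classified the three-dimensional groups on which all chains are closed. Both papers rest on reduction by the symmetry group. Without symmetry, chains are locally geodesics of a Kropina metric \cite{CMMM}, and existence criteria for a closed geodesic of such a metric are given in \cite{CGMS}.

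Fix a closed three-manifold $M$ with a cooriented contact structure $\xi$. Let $\J^k$ be the Baire space of $C^k$ CR structures on $\xi$ with positive Levi form. For $7\le k\le\infty$, let $\J^k_*\subset\J^k$ be the open set on which the obstruction function $\Ob$, recalled in (\ref{obs}), has no zeros. Our main result is the following.

\begin{theorem}\label{main}
Let $\J$ be the whole space $\J^7$, or one of the spaces $\J^k_*$ with $7\le k\le\infty$. Let $U\subset M$ be open and nonempty. Then for an open dense set of $J\in\J$, the set $U$ is met by infinitely many closed chains, by a quasi-periodic chain, and by a homoclinic chain. Hence, for a residual set of $J\in\J$, the chains of each of the three types are dense in $M$.
\end{theorem}

{\bf Remark.} Some structures must be excluded: $J_1$ has only closed chains, and $J_a$ has no homoclinic chain for $a<\sqrt3$. We will see that $J_a\in\J^\infty_*$ for all $a>1$. So the threshold $\sqrt3$ disappears under arbitrarily small smooth perturbations.

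\medskip
Along the way we complete the left-invariant picture. Put $s=\frac12(a+1/a)$. The reduced motion of \cite{CM} takes place on the intersections of the spheres $|m|=r$ in $\R^3$ with the paraboloid
\begin{equation}\label{parab}
2m_3=am_1^2+a^{-1}m_2^2-s .
\end{equation}
Each periodic reduced orbit has a rotation number $\nu$, defined in section \ref{left}. The chains over it are closed if $\nu$ is rational and quasi-periodic otherwise.

\begin{theorem}\label{rot}
Let $a>1$. The function $\nu(r)$ is a decreasing bijection from $(s/2,\infty)$ onto $(0,\nu_a)$, where
$$\nu_a=\frac{4a}{\sqrt{(3-a^2)(3a^2-1)}}-2\quad(a<\sqrt3),\qquad \nu_a=\infty\quad(a\ge\sqrt3).$$
Periodic reduced orbits with $r<s/2$ exist only for $a>\sqrt3$. On them $\nu$ is an increasing bijection from $\big(\sqrt{(1-a^{-2})/2},\,s/2\big)$ onto $\big(a/\sqrt{a^2-3},\,\infty\big)$.
\end{theorem}

Near these examples, closed chains need no genericity.

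\begin{theorem}\label{every}
Let $a>1$. Every smooth CR structure sufficiently $C^\infty$-close to $J_a$ has infinitely many closed chains.
\end{theorem}

A $C^7$-small change of $J$ is a $C^4$-small change of a five-dimensional flow, so Pugh's $C^1$ closing lemma \cite{Pu} does not give Theorem \ref{main}. We use instead a picture from mechanics. A chain nearly tangent to $\xi$ resembles a charge in a strong magnetic field: it runs around a small circle whose center drifts. The drift follows the Reeb flow of $|\Ob|^{1/3}\theta$, a flow in dimension three.

Finding tori and periodic orbits near a closed drift orbit is a known method for magnetic flows on surfaces; see Asselle and Benedetti \cite{AB}. Small chains on hypersurfaces in normal form were studied by Fefferman \cite{Fe}, in his spiralling example, and by Bertrand, Della Sala and Lamel \cite{BDL}. Our smooth closing argument adapts that of Irie \cite{Ir}.

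\subsection{Outline}
Each step of the proof of Theorem \ref{main} occupies one section.

Step 0. {\bf The equations. (Section \ref{eqs})} We write down the chain flow and a supply of local perturbations of $J$.

Step 1. {\bf The left-invariant case. (Section \ref{left})} We prove Theorem \ref{rot} and find the decay rate of $\nu$.

Step 2. {\bf The drift. (Section \ref{drift})} We compute the displacement of a small chain over one turn, up to a universal constant. Step 1 shows that this constant is not zero.

Step 3. {\bf The three types. (Section \ref{types})} A hyperbolic closed drift orbit gives an invariant annulus carrying a twist map. This map produces the chains we want.

Step 4. {\bf Closing. (Section \ref{closing})} We create a hyperbolic closed drift orbit through a given open set.

{\bf Appendix.} We prove Theorem \ref{every} and state an open problem.

\section{The chain equations (step 0).}\label{eqs}

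\subsection{Preliminaries.}
Let $\theta$ be a positive contact form and $T$ its Reeb field. Let $e_1$, $e_2=Je_1$ be a local frame of $\xi$, orthonormal for the Levi form $d\theta(\cdot,J\cdot)$. Let $\theta,\eta^1,\eta^2$ be the coframe dual to $T,e_1,e_2$, so that $d\theta=\eta^1\wedge\eta^2$. Write $\omega_1{}^1$, $A_{11}$ and $R$ for the Tanaka--Webster connection form, torsion and curvature in this frame.

By Lee's formula for the Fefferman metric \cite{Lee} and by \cite{CMMM}, chains are the extremals of
$$L=\frac{\eta^1(\dot x)^2+\eta^2(\dot x)^2}{2\theta(\dot x)}+\beta(\dot x),\qquad \beta=\tfrac23\big(i\omega_1{}^1-\tfrac14R\theta\big).$$
Write a transverse direction as $T+v$ with $v\in\xi$. Where $v\neq0$, put $v=\rho E$ with $\rho>0$ and $E=\cos\phi\,e_1+\sin\phi\,e_2$. In the space of directions, chains are the curves tangent to $\ker d\lambda$, where
$$\lambda=\rho(\cos\phi\,\eta^1+\sin\phi\,\eta^2)-\tfrac12\rho^2\theta+\beta$$
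is the Hilbert form of $L$. With $B=\rho(\cos\phi\,d\eta^1+\sin\phi\,d\eta^2)+d\beta$, this gives
\begin{equation}\label{ode}
\dot x=T+\rho E,\qquad \dot\rho=-B(T,E),\qquad \dot\phi=\tfrac12\rho^2-\rho^{-1}B(T+\rho E,JE).
\end{equation}
These equations contain three derivatives of $J$. So the flow depends continuously on $J\in\J^7$, in the $C^4$ topology on compact sets.

The obstruction function is (see \cite{CE})
\begin{equation}\label{obs}
\begin{aligned}
\Ob&=\tfrac13(\nabla^1\nabla^1Q_{11}-iA^{11}Q_{11}),\\
Q_{11}&=-\tfrac16\nabla_1\nabla_1R-\tfrac i2RA_{11}+\nabla_0A_{11}+\tfrac{2i}3\nabla_1\nabla^1A_{11}.
\end{aligned}
\end{equation}
It is real, contains six derivatives of $J$, and is multiplied by $e^{-3\Upsilon}$ when $\theta$ is multiplied by $e^{\Upsilon}$. Thus
$$\alpha=|\Ob|^{1/3}\theta$$
is a CR-invariant contact form on $\{\Ob\ne0\}$. Define the \emph{drift field} $Z$ on $M$ by
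\begin{equation}\label{Z}
\theta(Z)=\Ob,\qquad (i_Zd\theta)|_\xi=\tfrac13\,d\Ob|_\xi .
\end{equation}
Then $Z\Ob=\Ob\,T\Ob$, so the set $\{\Ob\ne0\}$ is invariant. On it $i_Zd\alpha=0$, so $Z$ is $\pm|\Ob|^{4/3}$ times the Reeb field of $\alpha$. A \emph{drift orbit} will mean an orbit of $Z$ in this set.

\subsection{Stretching a CR structure.}
Let $J$ be smooth, and let $u$ be a smooth function compactly supported in the domain of the frame. Denote by $J_u$ the structure with orthonormal frame $e^ue_1,e^{-u}e_2$.

Near an embedded arc transverse to $\xi$, choose coordinates $(x_1,x_2,t)$ in which the arc is $\mathbf x=(x_1,x_2)=0$ and $\partial_{x_i}=e_i$ along it. Put $\Delta=\partial_{x_1}^2+\partial_{x_2}^2$ and $\Box=\partial_{x_1}^2-\partial_{x_2}^2$.

\begin{lemma}\label{stretch}
Let $h_t(\mathbf x)$ be a homogeneous polynomial of degree $d$ whose coefficients are smooth and compactly supported in $t$. Let $u=h_t(\mathbf x)\chi(\mathbf x/\delta)$, where the cutoff $\chi$ equals $1$ near $0$. Then
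\begin{align}
L_u-L&=\tfrac16(\Box h_t)\,\theta(\dot x)+O(|\mathbf x|^{d-1})&&(d\ge2),\label{dL}\\
\Ob_u-\Ob&=\tfrac1{72}\Delta^2\Box h_t+O(|\mathbf x|^{d-5})&&(d\ge6).\label{dO}
\end{align}
The polynomial $\Box h_t$ in (\ref{dL}), or $\Delta^2\Box h_t$ in (\ref{dO}), can be prescribed arbitrarily, with $h_t$ depending linearly on it.
\end{lemma}

{\bf Proof.} The connection form and torsion are linear in the structure functions of the frame, so they depend only on the 1-jet of $u$. If $[e_1,e_2]=c_1e_1+c_2e_2-T$, then $R$ is $e_1c_2-e_2c_1$ plus a polynomial in the structure functions. Stretching replaces $c_1,c_2$ by $e^{-u}(c_1-e_2u)$ and $e^u(c_2-e_1u)$. Hence, with $D_\pm=e^{2u}e_1^2\pm e^{-2u}e_2^2$,
\begin{equation}\label{symbol}
R_u=-D_-u+\cdots,\qquad \Ob_u=\tfrac1{72}D_+^2D_-u+\cdots .
\end{equation}
The dots are smooth functions of the 1-jet and of the 5-jet of $u$ respectively. This gives (\ref{dL}) and (\ref{dO}). A nonzero homogeneous constant coefficient operator is onto on homogeneous polynomials, because its transpose is multiplication by a nonzero polynomial. QED

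\section{The left-invariant case (step 1).}\label{left}

Let $E_1,E_2,E_3$ be a basis of $su(2)$ with $[E_1,E_2]=E_3$ cyclically, so that $\exp(2\pi E_3)=-1$. Let $\omega^i$ be the dual left-invariant forms. By \cite{CM}, the structure $J_a$ has $\theta=-\omega^3$, Levi form $a^{-1}(\omega^1)^2+a(\omega^2)^2$, and $\beta=\frac s2\theta$. So $\lambda=\sum m_i\omega^i$ with $m$ on the paraboloid (\ref{parab}). A chain $g(t)$ satisfies $g^{-1}\dot g=(am_1,m_2/a,-1)$, and $\mathrm{Ad}_gm$ is conserved.

After a left translation, $\mathrm{Ad}_gm=rE_3$. If $m$ has colatitude $\vartheta$ and longitude $\varphi$, then $g=e^{\psi E_3}e^{-\vartheta E_2}e^{-\varphi E_3}$ for some angle $\psi$. Taking components of $g^{-1}\dot g$ along $(\cos\varphi,\sin\varphi,0)$ and along $E_3$, we get
$$\dot\psi=rq,\qquad \dot\varphi=1+qm_3,\qquad\hbox{where } q=a\cos^2\varphi+a^{-1}\sin^2\varphi .$$
Let $2\pi\nu$ be the increment of $\psi-\varphi$ over one period of $m$. Over that period $g$ is replaced by $\exp(2\pi\nu E_3)g$. The chain lies on the embedded torus which is the Hopf preimage of the reduced orbit. It is closed for rational $\nu$ and quasi-periodic otherwise.

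\medskip
{\bf Proof of Theorem \ref{rot}.} Put $p=1/q$ and $w=p^2-sp$. On the sphere $|m|=r$, equation (\ref{parab}) reads $(r^2-m_3^2)q=2m_3+s$. Its solutions with $|m_3|\le r$ are given by
\begin{equation}\label{curve}
(m_3+p)^2=r^2+w=r^2-\tfrac{s^2}4+(p-\tfrac s2)^2,\qquad m_3\ge-\tfrac s2 .
\end{equation}
Let $\langle\cdot\rangle$ denote the mean over $\varphi$. The identity
\begin{equation}\label{mean}
\langle(b_1\cos^2\varphi+b_2\sin^2\varphi)^{-1}\rangle=(b_1b_2)^{-1/2}
\end{equation}
and its derivatives in $b_1,b_2$ give $\langle p\rangle=1$ and $\langle p^2\rangle=s$. Thus $\langle w\rangle=0$, while $w\not\equiv0$ for $a>1$.

\emph{Case $r>s/2$.} Only the positive square root is allowed in (\ref{curve}), so $\varphi$ increases by $2\pi$ in one period. Therefore
$$\nu=\Big\langle\frac r{\sqrt{r^2+w}}\Big\rangle-1,\qquad \nu'=\big\langle w\,[(r^2+w)^{-3/2}-r^{-3}]\big\rangle<0 .$$
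As $r\to\infty$,
\begin{equation}\label{decay}
\nu=\tfrac38\langle w^2\rangle r^{-4}+O(r^{-6}).
\end{equation}
As $r\to s/2$ the integrand tends to $\frac s2/|p-\frac s2|$. For $a\ge\sqrt3$ the function $p$ takes the value $s/2$, and $\nu\to\infty$ by Fatou's lemma. For $a<\sqrt3$ the limit is $(1-sq/2)^{-1}-1$. Applying (\ref{mean}) with $b_1=(3-a^2)/4$ and $b_2=(3-a^{-2})/4$ gives $\nu\to\nu_a$.

\emph{Case $r<s/2$.} Let $q_1<2/s<q_2$ be the roots of $r^2q^2-sq+1$. Now (\ref{curve}) is solvable exactly when $q\ge q_2$, and both square roots are allowed. Periodic orbits thus exist exactly when $q_2<a$, that is, when $a>\sqrt3$ and $r^2>(1-a^{-2})/2$.

On such an orbit $\varphi$ oscillates with $\dot\varphi^2=r^2(q-q_1)(q-q_2)$, and $q$ sweeps $[q_2,a]$ four times per period. Since $|dq/d\varphi|=2\sqrt{(a-q)(q-1/a)}$, the substitution $q=q_2\cos^2t+a\sin^2t$ gives
$$\nu=\frac2\pi\int_0^{\pi/2}\Big(1-\frac{q_1}q\Big)^{-1/2}\Big(1-\frac1{aq}\Big)^{-1/2}dt .$$
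When $r$ increases, $q_1$ increases and $q_2$ decreases, so the integrand strictly increases. At the lower endpoint $q_2=a$ and $q_1=2a/(a^2-1)$, which gives $\nu=a/\sqrt{a^2-3}$. At the upper endpoint $q_1=q_2$ and the integral diverges. QED

\section{The drift of small chains (step 2).}\label{drift}

Let $J$ be smooth, and put $\eps=1/\rho$ and $l=\log\eps$. Here $O(\eps^j)$ means $\eps^j$ times a function which is smooth up to $\eps=0$. Equations (\ref{ode}) become
\begin{equation}\label{slow}
dx/d\phi=2\eps E+O(\eps^2),\qquad dl/d\phi=O(\eps^2).
\end{equation}
Following a chain from $\phi=\phi_0$ to $\phi=\phi_0+2\pi$ defines, for small $\eps$, a return map $P$ in the variables $(x,l)$. It satisfies $P^*\lambda-\lambda=dS$, where $S$ is the integral of $\lambda$ along the chain.

\begin{proposition}\label{driftprop}
There is a universal constant $c\ne0$ such that
$$P(x,l)=(x,l)+c\,\eps^8\big(Z,\,-\tfrac16T\Ob\big)+O(\eps^9).$$
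Moreover, $\Ob$ has no zeros for $J_a$ when $a>1$.
\end{proposition}

{\bf Proof.} We argue by induction on $j$, for all structures at once. Suppose that
$$P=\mathrm{id}+\eps^jW+O(\eps^{j+1}),\qquad W=Y(x)+\zeta(x)\partial_l,$$
as is true for $j=1$. Put $f=\theta(Y)$.

\emph{Change of choices.} Change the frame and $\phi_0$, and replace $\theta$ by $e^\Upsilon\theta$. Then $v$ becomes $e^{-\Upsilon}(v-v_0(x))$ for a section $v_0$ of $\xi$. So $l$ becomes $l+\Upsilon/2+O(\eps)$, and $\phi$ is shifted by a function of $x$ plus $O(\eps)$. By (\ref{slow}), the two return maps are conjugate by a map of the form $(x,l)\mapsto(x,l+\Upsilon/2)+O(\eps)$. Hence $W$ does not depend on $\phi_0$ or on the frame, and its vanishing at a point does not depend on $\theta$. The function $f$ is multiplied by $e^{(1-j/2)\Upsilon}$.

\emph{The symplectic constraint.} On the section $\phi=\phi_0$ we have $d\lambda=\Omega+O(\eps^{-1})$, where $\Omega=\eps^{-2}(dl\wedge\theta-\frac12d\theta)$. The terms of degree $j-2$ in $P^*d\lambda=d\lambda$ say that
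$$i_{\eps^jW}\Omega=\eps^{j-2}\big(\zeta\theta-f\,dl-\tfrac12i_Yd\theta\big)$$
is closed. In particular
\begin{equation}\label{ham}
df=(j-2)\big(\tfrac12i_Yd\theta-\zeta\theta\big).
\end{equation}
So for $j>2$ the function $f$ determines $W$, and $f\equiv0$ implies $W\equiv0$.

\emph{Computation at a point.} At $\eps=0$ the flow (\ref{slow}) does not move $x$. Therefore $W(x_0)$ depends only on a finite jet of the data at $x_0$, and we may assume the structure real analytic. It is then locally a hypersurface in Chern--Moser normal form \cite{ChM} centered at $x_0$:
$$\mathrm{Im}\,w=|z|^2+N,\qquad N=\sum_{b,b'\ge2}A_{bb'}(\mathrm{Re}\,w)\,z^b\bar z^{b'},\qquad A_{22}=A_{23}=A_{32}=A_{33}=0 .$$
Give $z$ weight 1 and $w$ weight 2, so that $N=N_6+N_7+N_8+\cdots$. The only monomial of weight at most 8 in $N$ which is invariant under rotations of $z$ is $A_{44}(0)|z|^8$.

Take $\theta=2i\partial(\mathrm{Im}\,w-|z|^2-N)$, which equals $d\,\mathrm{Re}\,w$ at the origin. Fix the frame by requiring $dz(e_1)>0$. Graham \cite{Gr} showed that $\Ob(x_0)$ is then a fixed nonzero multiple of $A_{44}(0)$.

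Consider the chain leaving the origin with data $(\eps,\phi_0)$, and substitute $(z,w)=(\eps\tilde z,\eps^2\tilde w)$. It becomes the chain with data $(1,\phi_0)$ on
$$\mathrm{Im}\,\tilde w=|\tilde z|^2+\eps^4N_6+\eps^5N_7+\eps^6N_8+O(\eps^7).$$
At $\eps=0$ this is the Heisenberg group, where $B=0$ and the chain closes after one turn. Hence $P(x_0,l)-(x_0,l)=O(\eps^4)$, and $W=0$ if $j\le3$.

Terms quadratic in the perturbation are $O(\eps^8)$ in the rescaled picture. Undoing the scaling, we find that the return point has
$$\mathrm{Re}\,w=\eps^6\Lambda_{\phi_0}(N_6)+\eps^7\Lambda_{\phi_0}(N_7)+\eps^8\Lambda_{\phi_0}(N_8)+O(\eps^9)$$
for a universal linear functional $\Lambda_{\phi_0}$. The left side is $\eps^jf(x_0)+O(\eps^{j+1})$, and $f(x_0)$ is independent of $\phi_0$.

Now average over $\phi_0$. Rotating $z$ shifts $\phi_0$, so the averaged functional is rotation invariant. It therefore kills $N_6$ and $N_7$, and sends $N_8$ to a universal multiple of $A_{44}(0)$. For $4\le j\le7$ we get $f\equiv0$, and so $W\equiv0$ by (\ref{ham}). For $j=8$ we get $f=c\,\Ob$. This holds for every $\theta$, since both sides rescale by $e^{-3\Upsilon}$. Comparing (\ref{ham}) with (\ref{Z}) gives the stated formula.

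\emph{The constant.} For $J_a$ and large $r$, a chain leaving the identity returns after one turn to $\exp(2\pi\nu\,m/r)$. Since $r\sim\frac12\eps^{-2}$, equation (\ref{decay}) shows that this displacement has exact order $\eps^8$ when $a>1$. Hence $cZ\ne0$. So $c\ne0$, and the constant $\Ob$ of $J_a$ is not zero. QED

\section{Chains near a hyperbolic drift orbit (step 3).}\label{types}

\begin{proposition}\label{three}
Let $J$ be smooth, with a hyperbolic closed drift orbit $\gamma$ meeting the open set $U$. Then there are smooth structures, arbitrarily $C^\infty$-close to $J$, each having a neighborhood in $\J^7$ throughout which $U$ is met by infinitely many closed chains, a quasi-periodic chain and a homoclinic chain.
\end{proposition}

\subsection{Generalities.}
We use three classical results.

\medskip
(NH) \cite[Theorem 4.1]{HPS} Let $\Phi$ be 4-normally hyperbolic at a compact invariant submanifold $A_0$. Every map $C^4$-close to $\Phi$ has an invariant $C^4$ submanifold which is $C^4$-close to $A_0$. It contains every orbit which stays for all time in a fixed neighborhood of $A_0$.

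(KAM) \cite{He}, see also \cite{Ru}. Let $\omega$ be a quadratic irrational. Consider a map defined near the circle $y=\omega$ in $\R/\Z\times\R$, under which every $C^1$ graph meets its image. If it is sufficiently $C^4$-close to $(t,y)\mapsto(t+y,y)$, it has an invariant $C^1$ graph on which it is conjugate to rotation by $\omega$. The graph tends to $y=\omega$ in $C^1$ as the perturbation tends to zero.

(AM) \cite{Ba} Consider an area-preserving monotone twist map of an annulus bounded by two invariant graphs. Each rational strictly between the boundary rotation numbers is the rotation number of an action-minimizing periodic orbit. Two neighboring minimizing periodic orbits of the lifted map are joined by a heteroclinic orbit. The linearized return map of a minimizing periodic orbit has trace at least $2$ \cite{MM}.

\subsection{The invariant annulus.}
Choose a tubular neighborhood $V\subset\{\Ob\ne0\}$ of $\gamma$ having a meridian disc inside $U$. On $V$ take $\theta=\alpha$, so that $\Ob=\pm1$ and $Z=\pm T$, and fix a frame. Let $\tau$ be the period of $\gamma$. For a large integer $n$, replace $\eps$ by the coordinate
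$$y=n|c|\,\eps^8/\tau .$$
On compact subsets of $V\times(0,\infty)$, Proposition \ref{driftprop} says that $P$ is the identity plus $n^{-1}(\pm\tau yT,0)$. The error is of order $n^{-9/8}$, and so are all its derivatives in $(x,y)$. Gronwall's inequality, applied to the iterates and their derivatives, shows that $F=P^n$ converges with all derivatives to
$$\Phi(x,y)=(\exp(\pm\tau yT)x,\;y)$$
near $\gamma\times[\frac12,\frac32]$. A suitable constant multiple $\lambda_n$ of $\lambda$ converges likewise, on the section, to $y^{-1/4}\alpha$.

In a suitable coordinate $t\in\R/\Z$ on $\gamma$, the map $\Phi$ acts on $\gamma\times[\frac12,\frac32]$ by $(t,y)\mapsto(t+y,y)$. Tangent vectors to this annulus grow at most linearly, while the stable and unstable directions of $\gamma$ contract and expand exponentially. So the annulus is normally hyperbolic of every order. The form $d(y^{-1/4}\alpha)$ restricts to an area form on it.

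To remove the boundary, let $y$ range over a circle containing $[\frac12,\frac32]$, and extend the factor $y$ in the flow time of $\Phi$ to a positive function on that circle. Interpolate between $F$ and $\Phi$ outside $0.6\le y\le1.4$. Now (NH) applies. Let $A$ be the part of the resulting manifold with $0.6\le y\le1.4$, where $F$ is unchanged.

Fix a large $n$, and then a small neighborhood $\mathcal N$ of $J$ in $\J^7$. For structures in $\mathcal N$ we keep $\theta$ and the direction of $e_1$. Their maps $F$ are still $C^4$-close to $\Phi$. So each has an annulus $A$ on which $d\lambda$ is an area form and on which $F$ is $C^4$-close to $(t,y)\mapsto(t+y,y)$.

A $C^1$ graph in $A$ and its image have the same integral of $\lambda$, since $F^*\lambda-\lambda$ is exact. By Stokes' theorem they cannot be disjoint. So (KAM) gives invariant graphs $C_-$ and $C_+$, with rotation numbers in $(0.8,0.9)$ and $(1.1,1.2)$. They bound an invariant annulus $A'\subset A$ on which $F$ is an area-preserving monotone twist map. Every chain through $A'$ stays in $V$ and winds around it, and therefore meets $U$.

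\subsection{Closed and quasi-periodic chains.}
By (AM), every rational in $(0.9,1.1)$ is the rotation number of a periodic orbit in $A'$, which gives a closed chain. This rational is $n$ times the number of circuits of the chain around $V$, divided by the number of turns of $\phi$. So these closed chains are distinct.

Let $C=C_+$. Since $P$ commutes with $F$ and is $C^1$-close to the identity, (NH) shows that $P(C)$ is an invariant graph in $A$, with the same rotation number as $C$. Disjoint invariant graphs of a twist map cannot share an irrational rotation number. So $P(C)$ meets $C$, and $P(C)=C$ by minimality. In the space of directions, the chains through $C$ thus fill a $C^1$ torus. This torus is the suspension of the minimal circle homeomorphism $P|_C$.

We check that it embeds in $M$. By (\ref{slow}), one turn of the chain through $(x,\eps)\in C$ is
$$x+2\eps\big(\sin\phi\,e_1+(1-\cos\phi)e_2\big),\qquad 0\le\phi\le2\pi,$$
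where we took $\phi_0=0$. The error is of order $\eps^2$ in $C^1$. The gluing map $P$ differs from the identity by order $\eps^8$. These bounds persist on $\mathcal N$, which was chosen after $n$.

The curve $C$ is $C^1$-close to $\gamma\times\{\mathrm{const}\}$, and $\gamma$ is transverse to $\xi$. So two points of the torus with the same image have $t$-coordinates within a bounded multiple of $\eps$. Over such an interval of $t$ the projection, magnified by $1/\eps$, is $C^1$-close to an embedded cylinder. The projection is therefore an embedding, and the chains through $C$ are quasi-periodic.

\subsection{Homoclinic chains.}
Let $K$ be a compact neighborhood of $\gamma\times[0.7,1.3]$ in which the fixed set of $\Phi$ is $\gamma\times\{1\}$. It exists because $\gamma$ is hyperbolic. For large $n$ we have $A'\subset K$, and the fixed points of $F$ in $K$ lie near $\gamma\times\{1\}$.

Each such fixed point gives a closed chain which generates $\pi_1(V)$, and so is traversed only once. A chain is determined by one of its tangent lines. Hence these closed chains have finitely many self-crossings, and any two of them meet in a finite set. We now make two $C^\infty$-small perturbations of $J$.

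\emph{Making the fixed points nondegenerate.} Let $z\in K$ be a fixed point. Choose an arc of its chain avoiding the self-crossings and the base point of $z$, and parametrize it so that $\theta(\partial_t)=1$. By (\ref{dL}) with $d=3$, a stretching near the arc adds an arbitrary term $f_1(t)x_1+f_2(t)x_2+O(|\mathbf x|^2)$ to $L$. This puts an arbitrary compactly supported force into the Jacobi equation for $\mathbf x(t)$.

Any Jacobi field, multiplied by a function rising from $0$ to $1$ along the arc, solves such a forced equation. So the derivative of $F(z)$ with respect to $u$ is onto. By compactness, a finite-dimensional space of functions $u$ achieves this at all fixed points in $K$. By Sard's theorem, for almost every small $u$ in that space all fixed points in $K$ are nondegenerate. They are then finite in number.

\emph{Separating the actions.} On each of the resulting closed chains choose an arc which it passes once and which the others avoid. By (\ref{dL}) with $d=2$, a stretching near that arc changes the action $\oint\lambda$ of the continued chain at a nonzero rate. It leaves the other chains alone. So we can make the actions pairwise distinct.

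Nondegenerate fixed points continue uniquely, and points on a common chain remain so. Thus, on a $C^7$-neighborhood of the perturbed structure, $F$ has finitely many fixed points in $A'$, and those with equal action lie on one chain.

Write $\lambda|_A=I\,dt+dG$. Then $(t,I)$ are area coordinates. In them the generating function of $F$ is, up to an overall sign, $\int\lambda+G-G\circ F$, with the integral taken along the chain. At a fixed point this is the action. Hence all minimizing orbits of rotation number $1$ lie on a single closed chain.

These orbits are finite in number, so the lifted map has a neighboring pair of them. The heteroclinic orbit given by (AM) lies on a chain homoclinic to that closed chain. This proves Proposition \ref{three}. QED

\section{Closing the drift orbits (step 4).}\label{closing}

Throughout this section $J$ is smooth and $U\subset M$ is open and nonempty.

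\begin{lemma}\label{c7}
There are smooth structures, arbitrarily $C^7$-close to $J$, with a closed drift orbit meeting $U$.
\end{lemma}

{\bf Proof.} By (\ref{dO}) with $d=6$, the value of $\Ob$ at any point can be varied by a stretching. Composing finitely many stretchings and applying Sard's theorem, we may assume that $0$ is a regular value of $\Ob$. The flow of $Z$ on the dense set $\{\Ob\ne0\}$ is complete. It preserves the measure
$$|\Ob|^{-4/3}\alpha\wedge d\alpha=|\Ob|^{-2/3}\theta\wedge d\theta,$$
which is finite because $2/3<1$. So $U\cap\{\Ob\ne0\}$ contains a recurrent point. We may assume that it is not periodic.

Take a flow box $D\times[0,1]$ inside $U\cap\{\Ob\ne0\}$, with $D$ a disc and the recurrent point at $(0,0)$. Let $p_0=0,p_1,\dots\in D$ be the successive passages of its orbit. Choose $N$ with $|p_N|$ very small.

We select a pair $i<j$ by the usual device from closing lemmas \cite{Pu}. Start with $(0,N)$ and write $\delta=|p_i-p_j|$. If some $p_k$ with $i<k<j$ lies within $\delta/4$ of the segment $[p_i,p_j]$, then it lies within $3\delta/4$ of one endpoint. Replace the other endpoint by $p_k$ and repeat. The process stops, and all selected points are within $4|p_N|$ of $0$. For the final pair, no intermediate passage is within $\delta/4$ of the segment.

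Let $\kappa$ be a fixed smooth function rising from $0$ to $1$ on $[0,1]$ and constant near the ends. The arc
$$\Gamma(t)=\big(p_j+\kappa(t)(p_i-p_j),\,t\big)$$
closes up the orbit segment from $(p_i,1)$ to $(p_j,0)$. By (\ref{Z}), it is a drift orbit of $J_u$ provided that, along it, $\Ob_u=\Ob$ and
$$d(\Ob_u-\Ob)|_\xi=\Big(\frac{3\,\Ob}{\theta(\dot\Gamma)}\,i_{\dot\Gamma}d\theta-d\Ob\Big)\Big|_\xi .$$
The right side vanishes where $\dot\kappa=0$, and it is $O(\delta)$ with all its $t$-derivatives.

By (\ref{dO}) we meet both conditions with a polynomial $h_t$ of degree $7$ whose coefficients are $O(\delta)$ in the same sense. Cut it off at a radius which is a small fixed multiple of $\delta$, so that the support of $u$ misses the rest of the orbit segment. The coordinates adapted to $\Gamma$ can be chosen with bounds independent of $\delta$. A homogeneous polynomial of degree $7$, cut off at any small scale, has $C^7$ norm bounded by a constant times its coefficients. Hence $\|u\|_{C^7}=O(\delta)$. QED

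\begin{lemma}\label{cinf}
If $\Ob$ has no zeros, there are structures arbitrarily $C^\infty$-close to $J$ with a closed drift orbit meeting $U$.
\end{lemma}

{\bf Proof.} For $u$ supported in $U$ and small $\sigma$, let $\alpha_\sigma$ be the invariant contact form of $J_{\sigma u}$. Its volume is $\mathcal V(\sigma)=\int|\Ob_{\sigma u}|^{2/3}\theta\wedge d\theta$. With dots for $\sigma$-derivatives at $0$,
$$\mathcal V''(0)=\int|\Ob|^{2/3}\Big(\frac23\,\frac{\ddot\Ob}{\Ob}-\frac29\,\frac{\dot\Ob^2}{\Ob^2}\Big)\theta\wedge d\theta .$$
In adapted coordinates take $u=b\cos(Nx_1)$, where $b$ is a bump function at the origin. By (\ref{symbol}), $\int\dot\Ob^2$ has exact order $N^{12}$, while $\ddot\Ob=O(N^{10})$. Fix $N$ so large that $\mathcal V''(0)<0$. Then $\mathcal V$ is not constant on any interval $[0,\sigma_0]$.

We finish with Irie's argument. The ECH spectral invariants of a contact form on a closed three-manifold have three properties \cite[section 2]{Ir}. They depend continuously on the form. They lie in the set of finite sums of periods of closed Reeb orbits, which has measure zero. Finally, by \cite{CGHR}, they determine the volume.

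Suppose that no $\alpha_\sigma$ with $\sigma\in[0,\sigma_0]$ had a closed Reeb orbit meeting $U$. These forms agree outside $U$, so they would all have the same periods. Their spectral invariants would then be constant, and so would $\mathcal V$. This is a contradiction. QED

\begin{lemma}\label{hyp}
If $J$ has a closed drift orbit $\gamma$ meeting $U$, then there are structures arbitrarily $C^\infty$-close to $J$ with a hyperbolic closed drift orbit meeting $U$.
\end{lemma}

{\bf Proof.} Near an arc of $\gamma$ choose Darboux coordinates with $\alpha=dt+\frac12(x_1dx_2-x_2dx_1)$. Let $H(\mathbf x)$ be a small homogeneous polynomial of degree $k\ge2$, and let $b(t)$ be a bump function of integral $1$. By (\ref{dO}) with $d=k+6$, a $C^\infty$-small stretching multiplies $\alpha$ by $1+bH+O(|\mathbf x|^{k+1})$. The Reeb orbits then satisfy $d\mathbf x/dt=\pm bX_H+O(|\mathbf x|^k)$, where $X_H$ is the Hamiltonian field of $H$. So $\gamma$ survives, and the $(k-1)$-jet of its return map is composed with the time-one map of $\pm X_H$.

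With $k=2$ we can multiply the linearized return map by any element of $SL(2,\R)$ near the identity. If its trace has absolute value at least $2$, we can thus make $\gamma$ hyperbolic.

Otherwise we make $\gamma$ elliptic with irrational rotation angle. Next take $k=4$, with $H$ a small multiple of the square of the invariant quadratic form. This shifts the first Birkhoff coefficient by a nonzero amount, so we may assume that the coefficient is not zero. By Moser's theorem \cite{Mo}, the return map then has invariant annuli arbitrarily near its fixed point, on which it is a monotone twist map.

By (AM) these annuli contain periodic orbits with trace at least $2$. Those near enough to $\gamma$ give closed drift orbits meeting $U$. The previous case applies to them. QED

\medskip
{\bf Proof of Theorem \ref{main}.} Smooth structures are dense in $\J$. To such a structure apply Lemma \ref{c7} if $\J=\J^7$, and Lemma \ref{cinf} otherwise. Then apply Lemma \ref{hyp} and Proposition \ref{three}. The topology of $\J$ is at least as fine as the $C^7$ topology. So the set of structures with the required chains through $U$ has dense interior. Intersecting these interiors over a countable base of open sets $U$ gives the residual set. QED

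\appendix
\section{Structures near the left-invariant ones.}

{\bf Proof of Theorem \ref{every}.} By Proposition \ref{driftprop}, the invariant contact form $\alpha_0$ of $J_a$ is defined on all of $S^3$. Its Reeb flow is the Hopf flow, of some period $\tau$. If $J$ is close to $J_a$, its invariant form $\alpha$ is close to $\alpha_0$.

Define $y$, $F=P^n$, $\lambda_n$ and $\Phi$ as in section \ref{types}, using $\theta=\alpha$, this $\tau$, and a global frame. Then $F\to\Phi$ and $\lambda_n\to y^{-1/4}\alpha$ near $S^3\times[\frac12,\frac32]$. Moser's deformation argument gives embeddings, tending to the identity, which pull $d\lambda_n$ back to $d(y^{-1/4}\alpha)$. Conjugate $F$ by them, and change variable by $y^{-1/4}\alpha=y_0^{-1/4}\alpha_0$. For all large $n$ we obtain a map which preserves $d(y_0^{-1/4}\alpha_0)$ and is close to the limit map $\Phi_0$ of $J_a$.

The fixed set of $\Phi_0$ is $\Sigma=S^3\times\{1\}$. It is clean, meaning that $\ker(d\Phi_0-\mathrm{id})=T\Sigma$, because $d\Phi_0-\mathrm{id}$ sends $\partial_{y_0}$ to $\pm\tau T$. We now use Weinstein's theorem on clean Lagrangian intersections \cite{We}: if a symplectic map has a compact clean fixed manifold $\Sigma$ with $H^1(\Sigma;\R)=0$, then every nearby symplectic map has a fixed point near $\Sigma$.

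So for every large $n$ there is a closed chain along which $\eps$ is comparable to $n^{-1/8}$. Infinitely many of these are distinct. QED

\medskip
{\sc Open Problem.} Does Theorem \ref{main} hold on all of $\J^\infty$? We have not proved this. The only missing step is Lemma \ref{cinf} in the case where $\Ob$ has zeros. There $\alpha$ degenerates, and Irie's argument does not apply as it stands.

\end{document}
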